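# A short proof of the stability of circles under the polyharmonic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parkins and Wheeler proved that the polyharmonic flow takes a closed plane curve with small oscillation of curvature and small isoperimetric defect exponentially fast to a circle. We derive this from a single differential inequality, valid for all solutions and proved with elementary Fourier series. It shows that $(\int\kappa^2ds)^{-1}-4\cdot 9^pL$ is nondecreasing, and it also gives the decay of every derivative of curvature. The proof yields an explicit threshold and a stronger theorem, in which the oscillation of curvature may be arbitrarily large.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$. For a smooth immersion $\gamma:S^1\to\mathbb C$ with arclength $s$, put $\tau=\gamma_s$ and $\nu=i\tau$, and define the curvature by $\tau_s=\kappa\nu$. Let $L$ be the length, $A=\frac12\operatorname{Im}\int\bar\gamma\,\tau\,ds$ the signed area, and $\omega=\frac1{2\pi}\int\kappa\,ds\in\mathbb Z$ the turning number. Write
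$$
\kappa_m=\partial_s^m\kappa,\qquad E_m=\int\kappa_m^2\,ds,\qquad \bar\kappa=\frac{2\pi\omega}{L},\qquad K_{osc}=L\int(\kappa-\bar\kappa)^2ds .
$$
When $A>0$, the isoperimetric ratio and deficit are
$$
I=\frac{L^2}{4\pi A},\qquad \delta=L-\sqrt{4\pi A}.
$$

Fix an integer $p\ge1$. The polyharmonic flow is
$$
\partial_t\gamma=V\nu,\qquad V=(-1)^p\kappa_{2p}. \tag{1}
$$
It does not depend on the orientation, so a curve with $A\neq0$ may be oriented to have $A>0$. This convention is implicit whenever $I$ or $\delta$ appears.

As in earlier work, we use standard local existence [7, 10]: *every smooth closed immersed curve $\gamma_0$ is the initial value of a unique smooth solution of (1) on a maximal interval $[0,T)$, with $0<T\le\infty$.* We use no other result about the flow.

### Previous results

The theorem in question is the following.

**Theorem (Parkins–Wheeler [14]).** *There is $\varepsilon_0=\varepsilon_0(p)>0$ such that, if*
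$$
K_{osc}(\gamma_0)<\varepsilon_0\quad\text{and}\quad I(\gamma_0)<e^{\varepsilon_0/8\pi^2}, \tag{2}
$$
*then $T=\infty$ and the flow converges exponentially in $C^\infty$ to a simple round circle of radius $\sqrt{A(\gamma_0)/\pi}$.*

The case $p=1$ is due to Wheeler [15], after Elliott and Garcke [4]. For $p=1$, Miura and Wheeler [11] recently gave a spectral-gap proof that assumes only $\omega=1$ and small $K_{osc}$. For general $p$, Nakamura [13] proved exponential convergence when $\omega=1$ and $A>0$, assuming global existence. Cortissoz and Reyes [2] obtained almost sharp rates for convex curves close to a circle in a much stronger norm.

The simplest complete route that I know for general $p$ takes global existence from [14] and decay from [13]. It has four parts:

1. an expansion of the evolution of $K_{osc}$ about $\bar\kappa$, estimated with the Gagliardo–Nirenberg inequalities of Dziuk, Kuwert and Schätzle [3];
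2. a continuity argument that keeps $K_{osc}$ small;
3. a blow-up criterion, based on estimates for all derivatives of curvature;
4. further estimates for all derivatives at large times, using the interpolation inequalities of Nagasawa and Nakamura [12].

The proof in [11] also uses the interpolation theory of [3] and a separate continuation criterion.

### What is new

We replace these four parts by the one inequality
$$
E_m'+E_{m+p+1}\le C(m,p)\,E_0^2\,E_{m+p}\qquad(m\ge0),
$$
which requires no smallness. Since $L'=-E_p$, the case $m=0$ gives $E_0'\le -CE_0^2L'$. This can be integrated directly, and it bounds $E_0$. The cases $m\ge1$ are then linear inequalities, which give global existence and exponential convergence together.

There is no expansion about a circle, no continuity or compactness argument, and no $L^r$ interpolation. The result is also stronger.

**Theorem 1.** *Let $\gamma_0$ be a smooth closed immersed curve with $A>0$ and*
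$$
\big(L-\sqrt{4\pi A}\big)\int\kappa^2\,ds<\frac1{4\cdot9^p}. \tag{3}
$$
*Then $T=\infty$, and there is a smooth embedding $\gamma_\infty$ of $S^1$ onto a circle of radius $\sqrt{A(\gamma_0)/\pi}$ such that, for every $j\ge0$,*
$$
\|\gamma(\cdot,t)-\gamma_\infty\|_{C^j(S^1)}\le C_je^{-\lambda t},\qquad \lambda=\tfrac12\big(2\pi/L(\gamma_0)\big)^{2p+2}.
$$

No reparametrisation or translation is needed.

**Corollary 2.** *The Parkins–Wheeler theorem holds with $\varepsilon_0=1/(2\cdot9^p)$. Its conclusion also holds, with no isoperimetric hypothesis, if $\omega=1$ and $K_{osc}(\gamma_0)<1/(5\cdot9^p)$.*

Several ideas are borrowed.

- Lemma 3 uses Hurwitz's method [8]. Its part (c) is in [12] with a better constant, and is used in [13], as it is here, to make the deficit decay.
- The second half of Lemma 4 adapts Hardy's proof [6] of Carlson's inequality.
- The algebraic form of the evolution of $E_m$ is standard [3].
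- Paying for the growth of curvature with the loss of length is the idea of [14, 15].
- Smallness of a scale-invariant product of an energy gap and a higher-order quantity is used for the Mullins–Sekerka problem in [1, 9].

To my knowledge, the monotone quantity and criterion (3) are new for the flows (1).

## 2. Two lemmas about a fixed curve

Put $D=1-4\pi A/L^2$ and $K=K_{osc}/4\pi^2$. Note that $LE_0/4\pi^2=K+\omega^2$.

**Lemma 3.** *For every smooth closed immersed curve:*

*(a) $D\ge0$ and $LE_0\ge4\pi^2$;*

*(b) if $D(K+2)<1$, then $\omega=1$;*

*(c) if $\omega=1$, then $D\le K$.*

*Proof.* By scaling, take $L=2\pi$. Since the curve is closed, $\tau=\sum_{n\ne0}a_ne^{ins}$. Put $w_n=|a_n|^2$. Integrating $\bar\tau\tau=1$, $\bar\tau\tau_s=i\kappa$, $|\tau_s|^2=\kappa^2$ and $\bar\gamma\tau$ by Parseval's identity gives
$$
\sum w_n=1,\qquad \sum nw_n=\omega,\qquad \sum n^2w_n=\frac{LE_0}{4\pi^2},\qquad \sum\frac{w_n}n=1-D .
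$$
Hence $LE_0\ge4\pi^2$, and
$$
D=\sum\frac{n-1}{n}\,w_n,\qquad K+\omega(\omega-1)=\sum n(n-1)\,w_n .
$$
For every integer $n\neq0$ we have $0\le\frac{n-1}n\le n(n-1)$. This proves (a) and (c).

By Cauchy–Schwarz,
$$
(\omega-1)^2=\Big(\sum(n-1)w_n\Big)^2\le D\,\big(K+\omega(\omega-1)\big).
$$
If the integer $\omega$ is not $1$, the right side is at most $D(K+2)(\omega-1)^2$. This proves (b). ∎

If $A>0$, then $x=I^{-1/2}$ lies in $(0,1]$, and $\delta/L=1-x$, $D=1-x^2$. Thus
$$
0\le\delta/L\le D\le2\delta/L. \tag{4}
$$

Next expand the curvature as $\kappa=\sum_\xi c_\xi e^{i\xi s}$, where $\xi$ ranges over $\frac{2\pi}L\mathbb Z$. Then $E_m=L\sum\xi^{2m}|c_\xi|^2$. Put $W=\sum|c_\xi|$.

**Lemma 4.** *Let $q\ge1$ be an integer.*

*(a) If $m_1,\dots,m_4\ge0$ are integers with sum $2q$, then*
$$
\Big|\int\kappa_{m_1}\kappa_{m_2}\kappa_{m_3}\kappa_{m_4}\,ds\Big|\le2\cdot3^q\,W^2E_q .
$$

*(b) For every $N\ge1$,*
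$$
NW^2E_q\le E_{q+1}+N^2E_0^2E_q .
$$

*Proof.* (a) The integral equals
$$
L\sum_{\xi_1+\dots+\xi_4=0}\ \prod_{j=1}^4(i\xi_j)^{m_j}c_{\xi_j}.
$$
Consider one term, and suppose for instance that $|\xi_1|$ is the largest of the $|\xi_j|$. Then
$$
\prod_j|\xi_j|^{m_j}\le|\xi_1|^{2q}=|\xi_1|^q\,|\xi_2+\xi_3+\xi_4|^q\le3^{q-1}\sum_{j<l}|\xi_j|^q|\xi_l|^q .
$$
The last expression is symmetric, so the bound holds for every term.

For each of the six pairs $j<l$, first fix the other two frequencies. This fixes $\xi_j+\xi_l$, so Cauchy–Schwarz gives
$$
L\sum|\xi_j|^q|c_{\xi_j}|\;|\xi_l|^q|c_{\xi_l}|\le E_q .
$$
Summing over the other two frequencies contributes the factor $W^2$. The total is at most $6\cdot3^{q-1}W^2E_q$.

(b) Put $\mu=NE_0$. By Lemma 3(a), $L\mu\ge2$, so
$$
\sum_\xi\frac1{\mu^2+\xi^2}\le\frac1{\mu^2}+\frac L{2\pi}\int_{\mathbb R}\frac{dx}{\mu^2+x^2}=\frac1{\mu^2}+\frac L{2\mu}\le\frac L\mu .
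$$
By Cauchy–Schwarz,
$$
W^2\le\frac L\mu\sum(\mu^2+\xi^2)|c_\xi|^2=NE_0^2+\frac{E_1}{NE_0}.
$$
Multiply by $NE_q$ and use $E_1E_q\le E_0E_{q+1}$. The latter is the product of the cases $j=1$ and $j=q$ of Hölder's inequality for sums,
$$
E_j\le E_0^{1-j/(q+1)}E_{q+1}^{j/(q+1)}. \qquad ∎
$$

## 3. The differential inequality

Let $\gamma(u,t)$ solve (1). Differentiating (1) in $u$ and using $\nu_s=-\kappa\tau$ gives
$$
\partial_t\gamma_u=h\,\gamma_u,\qquad h=-\kappa V+iV_s. \tag{5}
$$
Write locally $\gamma_u=ge^{i\theta}$ with $g>0$, so that $ds=g\,du$ and $\kappa=\theta_s$. Then (5) says that $g_t=-\kappa Vg$ and $\theta_t=V_s$. The usual formulas follow (compare [5]):
$$
\partial_t\,ds=-\kappa V\,ds,\qquad \partial_t\partial_s=\partial_s\partial_t+\kappa V\partial_s,\qquad \partial_t\kappa=V_{ss}+\kappa^2V. \tag{6}
$$
Integration by parts gives
$$
L'=-\int\kappa V\,ds=-E_p,\qquad A'=-\int V\,ds=0. \tag{7}
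$$
The integer $\omega$ is continuous in $t$, hence constant.

**Proposition 5.** *There are constants $N_m$, depending only on $m$ and $p$, with $N_0=2\cdot3^p$, such that every solution of (1) satisfies*
$$
E_m'+E_{m+p+1}\le N_m^2\,E_0^2\,E_{m+p}\qquad(m\ge0). \tag{8}
$$

*Proof.* Put $q=m+p$. By (6) and induction, $\partial_t\kappa_m=\partial_s^{m+2}V+Q_m$, where
$$
Q_0=\kappa^2V,\qquad Q_m=\partial_sQ_{m-1}+\kappa V\kappa_m .
$$
Thus $Q_m$ is a fixed linear combination of products $\kappa_a\kappa_b\kappa_c$ with $a+b+c=m+2p$. Differentiating $E_m$ and integrating the leading term by parts $p+1$ times, we get
$$
E_m'+2E_{q+1}=\int\big(2\kappa_mQ_m-\kappa V\kappa_m^2\big)\,ds .
$$
The right side is a fixed linear combination of the integrals in Lemma 4(a). Let $n_m\ge1$ bound the sum of the absolute values of its coefficients, and put $N_m=2\cdot3^qn_m$. By Lemma 4, the right side is at most
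$$
N_mW^2E_q\le E_{q+1}+N_m^2E_0^2E_q .
$$
For $m=0$ the integrand is $(-1)^p\kappa^3\kappa_{2p}$, so we may take $n_0=1$. ∎

## 4. Proof of Theorem 1

The rescaling $\gamma\mapsto\rho\,\gamma(\cdot,\rho^{-2p-2}t)$ preserves (1) and (3). We may therefore assume $L(0)=2\pi$, so that $\lambda=\frac12$. All estimates below hold on $[0,T)$. Constants may depend on $p$, $\gamma_0$ and the order of differentiation, but not on $t$. By (4) and (7), $\delta\ge0$ and $\delta'=-E_p$.

**Step 1: $E_0$ is bounded.** By (8) with $m=0$,
$$
\Big(\frac1{E_0}-4\cdot9^p\,\delta\Big)'=-\frac{E_0'}{E_0^2}+4\cdot9^pE_p\ge0 .
$$
Hypothesis (3) says exactly that the initial value $\eta$ of this quantity is positive. Since $\delta\ge0$, we conclude that $E_0\le1/\eta$.

**Step 2: the derivatives of curvature decay.** By Lemma 3(a), $K+2\le3LE_0/4\pi^2$. So (4) and (3) give
$$
D(K+2)\le\frac{3}{2\pi^2}\,\delta E_0<1\qquad\text{at }t=0,
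$$
and $\omega=1$ by Lemma 3(b).

Since $L\le2\pi$, every nonzero frequency has $|\xi|\ge1$. Hence
$$
\int(\kappa-\bar\kappa)^2ds\le E_1\le E_2\le\cdots .
$$
By (4) and Lemma 3(c),
$$
\delta\le LK=\Big(\frac L{2\pi}\Big)^2\int(\kappa-\bar\kappa)^2ds\le E_p=-\delta' .
$$
Therefore $\delta(t)\le\delta(0)e^{-t}$.

Fix $m\ge1$ and put $M=2+N_m^2/\eta^2$. By (8), Step 1 and $E_m\le E_{m+p}$,
$$
E_m'+2E_m\le ME_{m+p}-E_{m+p+1}\le M^{m+1}E_p=-M^{m+1}\delta' .
$$
The second inequality holds frequency by frequency, because $y^m(M-y)\le M^{m+1}$ for $y=\xi^2\ge0$. Thus $F=E_m+M^{m+1}\delta$ satisfies
$$
F'+2F\le2M^{m+1}\delta\le Ce^{-t},
$$
and integration gives $E_m\le F\le Ce^{-t}$.

For each $m\ge0$, the function $\partial_s^m(\kappa-\bar\kappa)$ has mean zero, so it vanishes somewhere. Consequently
$$
\|\partial_s^m(\kappa-\bar\kappa)\|_\infty\le\int|\kappa_{m+1}|\,ds\le(LE_{m+1})^{1/2}\le C_me^{-t/2}. \tag{9}
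$$
Also, $\bar\kappa=2\pi/L\le\sqrt{\pi/A}$ is bounded.

**Step 3: the immersions converge.** By (9), the speed $V$, the function $h$ in (5), and all their $s$-derivatives are $O(e^{-t/2})$, uniformly on $S^1$. Solving (5) gives
$$
\gamma_u=e^{\phi}\,\partial_u\gamma_0,\qquad g=e^{\operatorname{Re}\phi}\,|\partial_u\gamma_0|,\qquad\text{where }\ \phi(u,t)=\int_0^th(u,r)\,dr .
$$

We claim that $\|\partial_u^jh\|_\infty\le C_je^{-t/2}$ for every $j$. This is known for $j=0$. If it holds for all orders below $j$, then $\phi$, and hence $g$, is bounded in $C^{j-1}$. Now $\partial_u^jh=(g\partial_s)^jh$ is a linear combination of $\partial_sh,\dots,\partial_s^jh$ whose coefficients are polynomials in $g,\dots,\partial_u^{j-1}g$. This proves the claim.

It follows that $\phi(\cdot,t)$ converges in every $C^j$ to some $\phi_T$ as $t\to T$. Since also $|\partial_t\gamma|=|V|\le Ce^{-t/2}$, the maps $\gamma(\cdot,t)$ converge to a smooth map $\gamma_T$, with
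$$
\|\gamma(\cdot,t)-\gamma_T\|_{C^j}\le C_j\int_t^Te^{-r/2}\,dr. \tag{10}
$$
The limit is an immersion, because $\partial_u\gamma_T=e^{\phi_T}\partial_u\gamma_0\neq0$.

If $T$ were finite, local existence from $\gamma_T$ would extend the solution beyond $T$. The extension is smooth across $T$, since (1) expresses time derivatives in terms of $u$-derivatives. This contradicts maximality, so $T=\infty$, and (10) is the asserted estimate.

By (9), $\gamma_\infty$ has constant curvature. It has turning number $1$ and area $A(\gamma_0)$, so it parametrises a circle of radius $\sqrt{A(\gamma_0)/\pi}$ exactly once. ∎

## 5. Proof of Corollary 2

We check (3) in both cases. All quantities refer to $\gamma_0$.

Assume (2) with $\varepsilon_0=1/(2\cdot9^p)$. Then
$$
\frac\delta L=1-I^{-1/2}\le\frac12\log I<\frac{\varepsilon_0}{16\pi^2}.
$$
Since $K<1$, (4) gives $D(K+2)\le6\delta/L<1$. So $\omega=1$ by Lemma 3(b), and $LE_0=4\pi^2+K_{osc}<8\pi^2$. Hence $\delta E_0<\varepsilon_0/2$, which is (3).

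Assume instead that $\omega=1$ and $K_{osc}<1/(5\cdot9^p)$. By Lemma 3(c), $D\le K<\frac14$, so $A>0$. By (4),
$$
\delta E_0\le K\cdot LE_0=K_{osc}(1+K)<\frac1{4\cdot9^p}. \qquad ∎
$$

## 6. The scope of criterion (3)

**It allows arbitrarily large $K_{osc}$.** Consider the polar graphs $r=1+n^{-7/4}\cos n\vartheta$. They satisfy $A\ge\pi$ and $L=2\pi+O(n^{-3/2})$, so $\delta=O(n^{-3/2})$. Their curvature is
$$
\kappa=\frac{r^2+2r'^2-rr''}{(r^2+r'^2)^{3/2}}=n^{1/4}\cos n\vartheta+O(1),
$$
so $E_0\sim\pi n^{1/2}$. Thus $K_{osc}\to\infty$ while $\delta E_0=O(1/n)$. Theorem 1 applies for all large $n$, although (2) fails.

**A bound on the product is needed.** Traverse the unit circle, and then an internally tangent circle of radius $\rho<1$ in the same sense. This $C^{1,1}$ curve has $\omega=2$, and
$$
\delta E_0=4\pi^2\big(1+\rho-\sqrt{1+\rho^2}\big)\big(1+\rho^{-1}\big)\longrightarrow4\pi^2\qquad(\rho\to0).
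$$
Mollification preserves $\omega$ and changes $L$, $A$ and $E_0$ arbitrarily little. A flow with $\omega=2$ cannot converge smoothly to a simple circle. So the constant in (3) cannot be replaced by any number larger than $4\pi^2$. I do not claim that the constant $1/(4\cdot9^p)$ or the rate $\lambda$ is optimal.
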